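\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Isoparametric submanifolds]{Isoparametric submanifolds in\\ complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
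We classify the isoparametric submanifolds, in the sense of Heintze, Liu and Olmos, of the complex hyperbolic spaces $\C H^n$, for every $n$ and every codimension, with no completeness assumption. They form four families, each built from a compact isoparametric submanifold of a Euclidean space.

We also determine their congruence classes and decide which of them are homogeneous. For $n\geq 3$ there are inhomogeneous examples of every codimension $k<n$, and none of the maximal codimension $n$.
\end{abstract}

\maketitle

\section{Introduction}

Three conditions define an \emph{isoparametric} submanifold of a Riemannian manifold in the sense of Heintze, Liu and Olmos~\cite{HLO}. Its normal bundle is flat. Every normal space is the tangent space of a totally geodesic submanifold, called a \emph{section}. Locally, the parallel submanifolds close to it have constant mean curvature in the radial directions.

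D\'iaz-Ramos, Dom\'inguez-V\'azquez and Vidal-Casti\~neira~\cite{DDV} proved that the isoparametric submanifolds of $\C P^2$ and $\C H^2$ are open parts of principal orbits of polar actions. They left open the classification in $\C H^n$ in codimension greater than one, which we carry out here. All submanifolds are connected, and those to be classified have positive dimension and codimension.

Let $V=\C^{1,n}$, let $\la\,\cdot\,,\,\cdot\,\ra$ be the real part of its Hermitian form, and let $J$ be its complex structure. The Hopf map $\pi$ sends $H=\{z\in V:\la z,z\ra=-1\}$ onto $\C H^n$, which has holomorphic curvature $-4$. Write $V=\C p'\oplus\C^{n-1}\oplus\C p$, where $p$ and $p'$ are null, $\C p'\oplus\C p$ is orthogonal to $\C^{n-1}$, $\la p,p'\ra=-1$ and $\la Jp,p'\ra=0$. Each point of $H$ has a unique expression
\begin{equation}\label{eq:coord}
z=e^{\theta J}(x+tJp),\qquad x=\frac1y\Bigl(p'+v+\frac{|v|^2+y^2}{2}\,p\Bigr),
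\end{equation}
with $\theta\in\R/2\pi\mathbb{Z}$, $y>0$, $v\in\C^{n-1}$ and $t\in\R$. Thus $(y,v,t)$ are global coordinates on $\C H^n$, and the level sets of $y$ are horospheres.

An \emph{admissible pair} $(\w,L)$ in $\C^d$ consists of a real subspace $\w\subset\C^d$ and a compact isoparametric submanifold $L$ of the Euclidean space $\w^\perp$, possibly a point, with two properties: $L$ lies in a sphere centered at the origin, possibly of radius zero, and the normal spaces of $L$ in $\w^\perp$ are totally real subspaces of $\C^d$. Our main result is the following.

\begin{theoremA}
A submanifold of $\C H^n$ is isoparametric if and only if it is congruent to an open part of one of the following:
\begin{enumerate}[{\rm (i)}]
\item $\{\pi(\sqrt{1+|w|^2}\,z,w):\pi(z)\in \C H^m,\ w\in L\}$, where $0\leq m<n$, $V=\C^{1,m}\oplus\C^{n-m}$, and $(0,L)$ is admissible in $\C^{n-m}$;
\item $\{\pi(\sqrt{1+|w|^2}\,z,w):\pi(z)\in N,\ w\in L\}$, where $1\leq m\leq n$, $N$ is a tube around a totally geodesic $\R H^m$ in $\C H^m$, and $(0,L)$ is admissible in $\C^{n-m}$;
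\item $\{(y,v,t):y=1,\ v\in\w+L\}$, where $(\w,L)$ is admissible in $\C^{n-1}$ and the affine span of $L$ contains the origin;
\item $\{(y,v,t):v/y\in\w+L\}$, where $(\w,L)$ is admissible in $\C^{n-1}$ and $\w$ is not a complex subspace.
\end{enumerate}
\end{theoremA}

For $m=1$, a tube means a geodesic or one of its equidistant curves. The list is explicit. Indeed, each irreducible factor of $L$ is either a principal orbit of the isotropy representation of a symmetric space or one of the hypersurfaces of spheres found by Ferus, Karcher and M\"unzner; see~\cite{Da85,Th91,FKM,Chi} and the references in~\cite{Chi}. Moreover, Lemma~\ref{lem:adm} and the paragraph after it describe the admissible pairs with a given $L$ in terms of the Lie algebra of its symmetry group.

Our second result settles congruence and homogeneity.

\begin{theoremB}
\begin{enumerate}[{\rm (a)}]
\item Two of the submanifolds {\rm (i)--(iv)} are congruent if and only if they belong to the same family, they have the same $m$ and the same tube radius where these are defined, and a unitary or antiunitary map takes one admissible pair to the other.
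\item One of these submanifolds is extrinsically homogeneous if and only if the group of unitary maps preserving $\w$ and $L$ is transitive on $L$. In that case it is a principal orbit of a polar action.
\end{enumerate}
\end{theoremB}

The codimension of an isoparametric submanifold of $\C H^n$ is at most $n$, by Lemma~\ref{lem:real}. We obtain the exact range in which the conclusion of~\cite[Theorem~A]{DDV} holds for $\C H^n$.

\begin{corollaryC}
Let $1\leq k\leq n$. All isoparametric submanifolds of codimension $k$ in $\C H^n$ are open parts of principal orbits of polar actions if and only if $n\leq 2$ or $k=n$.
\end{corollaryC}

Theorem~A is proved in Sections~\ref{sec:examples} and~\ref{sec:A}, and Theorem~B and Corollary~C in Section~\ref{sec:B}.\medskip

Isoparametric submanifolds of arbitrary codimension were studied in Euclidean spaces by Terng~\cite{T85,T87} and Thorbergsson~\cite{Th91}, and in real hyperbolic spaces by Wu~\cite{Wu}. Products of real space forms are treated in~\cite{CLY}. The classification in $\C P^n$ is due to Dom\'inguez-V\'azquez~\cite{Do}, with the last case settled by Dom\'inguez-V\'azquez and Kollross~\cite{DK}. Together with these results, Theorem~A completes the classification in complex space forms.

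Besides~\cite{DDV}, two results on $\C H^n$ are closest to ours. D\'iaz-Ramos, Dom\'inguez-V\'azquez and Sanmart\'in-L\'opez~\cite{DDS} classified the isoparametric hypersurfaces. These are the cases of Theorem~A in which $L$ is a point or a sphere and the codimension is one, and they include the inhomogeneous examples of~\cite{DD}. D\'iaz-Ramos, Dom\'inguez-V\'azquez and Kollross~\cite{DDK} classified the polar actions. Their principal orbits are the homogeneous members of our list, and they are the model for its four families.

From~\cite{DDS} we take the strategy of lifting to the anti-de Sitter space $H$ and looking for a common null eigenvector on a focal submanifold. Two ingredients make it work in every codimension. The first is a Cartan formula valid for all curvature normals, real or not, whatever the Jordan form of the shape operators (Proposition~\ref{prop:cartan}). Hahn's formula for hypersurfaces~\cite{Ha}, which is used in~\cite{DDS}, concerns a real principal curvature whose algebraic and geometric multiplicities agree. The second is a short rigidity argument for submanifolds with nilpotent shape operators (Proposition~\ref{prop:rigid}), which replaces the rigidity theorem of~\cite{DDS}. We do not use the classifications in~\cite{DDV,DDS,DDK}, so the hypersurface case also receives a new proof.

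We do not classify the submanifolds with flat normal bundle and constant principal curvatures, called Terng-isoparametric in~\cite{DDV} and determined there for $n=2$. Remark~\ref{rem:terng} shows that inhomogeneous ones exist in higher dimensions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Submanifold geometry}

Let $N$ be a nondegenerate submanifold of a semi-Euclidean space. We write $D$ for the flat derivative, $\nabla$ for the Levi-Civita connection of $N$, and $A_\xi$ for its shape operators. If the normal bundle is flat, $\N$ denotes the space of local parallel normal fields, with its natural inner product. For $\xi\in\N$ we have $D_X\xi=-A_\xi X$. These operators commute by the Ricci equation. Each is a Codazzi tensor, that is, $\la(\nabla_XA_\xi)Y,Z\ra$ is totally symmetric.

We call $N$ \emph{isoparametric} if its normal bundle is flat and $A_\xi$ has constant characteristic polynomial for every $\xi\in\N$. The complexified tangent space is then the orthogonal sum of the joint generalized eigenspaces $E_j$, of dimensions $m_j$. The only eigenvalue of $A_\xi$ on $E_j$ is $\la\n_j,\xi\ra$, where the \emph{curvature normals} $\n_j\in\N^{\C}$ are distinct. They do not depend on the point, since they are determined by the linear factors of $\det(A_\xi-s)$.

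The imaginary unit used in complexifications is denoted by $\ii$. Both $\la\,\cdot\,,\,\cdot\,\ra$ and $J$ are extended linearly over it. When $\n_j$ is real we regard $E_j$ as a real subspace. If $N$ lies in a quadric $\la z,z\ra=\text{const}$, then the position field $z$ belongs to $\N$, $A_z=-\id$, and $\la\n_j,z\ra=-1$.

We shall use twice that \emph{a self-adjoint Codazzi tensor $B$ with $B^2=\id$ is parallel}. Indeed, $\nabla_XB$ anticommutes with $B$, so the symmetric form $\la(\nabla_XB)Y,Z\ra$ vanishes when two of its arguments lie in the same eigenspace. Among three eigenvectors, two always do.

The next lemma is a version of Moore's splitting lemma~\cite{Mo}; compare~\cite{Wu}.

\begin{lemma}\label{lem:split}
Let $N$ be an isoparametric submanifold of a semi-Euclidean space $W$, contained in a quadric $\la z,z\ra=\mathrm{const}$, whose shape operators are diagonalizable over $\C$. Let $\N=\N_0\oplus\N_1$ be an orthogonal decomposition such that each $\n_j$ lies in $\N_0^\C$ or in $\N_1^\C$. Then there is an orthogonal decomposition $W=W_0\oplus W_1$ such that $N$ is locally a product $N_0\times N_1$. Here $N_a\subset W_a$ is isoparametric, lies in a quadric centered at the origin, and has $\N_a$ as its space of parallel normal fields.
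\end{lemma}

\begin{proof}
Write $z=z_0+z_1$ with $z_a\in\N_a$. The operators $P_a=-A_{z_a}=dz_a$ are complementary orthogonal projections, with images $T_a$. They are parallel, because $2P_0-\id$ is a Codazzi tensor with square $\id$. For $\xi\in\N_a$, the operator $A_\xi$ vanishes on $T_{1-a}$ and takes values in $T_a$. Hence the bundle $W_a=T_a\oplus\N_a$ is $D$-parallel, and so it is a fixed subspace.

The map $z_a\colon N\to W_a$ has constant rank and constant length. Let $N_a$ be its local image. Then $N$ is open in $N_0\times N_1$. The fields in $\N_a$ are constant along $T_{1-a}$, so they descend to $N_a$, where their shape operators are $A_\xi|_{T_a}$.
\end{proof}

We need the following results of Terng (\cite{T85} and~\cite[Theorem~3.4]{T87}). An isoparametric submanifold of a Euclidean space is an open part of a complete one. The latter is closed and real analytic, and has globally flat normal bundle. It is the product of an affine subspace and a compact isoparametric submanifold contained in a sphere. By analyticity, lying in a given sphere and having totally real normal spaces are properties that pass to the complete extension. Note also that $\N$ is spanned by the curvature normals and the constant normal vectors.

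For a real subspace $\w\subset\C^d$, let $\Phi$ be the skew-adjoint endomorphism of $\w^\perp$ given by $J$ followed by orthogonal projection.

\begin{lemma}\label{lem:adm}
Let $L\subset\w^\perp$ be a compact isoparametric submanifold contained in a sphere centered at the origin. Then $(\w,L)$ is admissible if and only if $e^{s\Phi}L=L$ for all $s\in\R$ and $\Phi$ annihilates the constant normal vectors of $L$.
\end{lemma}

\begin{proof}
Admissibility means that $\Phi$ maps normal vectors to tangent vectors. If it holds, then $\Phi w$ is tangent at each $w\in L$, so $e^{s\Phi}$ preserves $L$. Hence $\Phi$ preserves the space of constant normal vectors, and must vanish on it.

Conversely, under the stated conditions the connected group $e^{s\Phi}$ preserves every curvature normal and every constant normal vector, hence every $\xi\in\N$. Therefore $\Phi\xi=D_{\Phi w}\xi$ is tangent.
\end{proof}

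The Hermitian Gram matrix of an orthonormal basis of $\w^\perp$ is $\id\pm\ii\Phi$. Consequently, a Euclidean space $U$ with a skew-adjoint endomorphism $\Phi$ arises as some $\w^\perp\subset\C^d$ if and only if $\|\Phi\|\leq1$ and $d\geq\dim U-\frac12\dim\ker(\Phi^2+\id)$. The embedding is unique up to unitary maps. In particular, the orthogonal maps of $\w^\perp$ that commute with $\Phi$ are exactly the restrictions of the unitary maps that preserve $\w$.

\subsection{Isoparametric submanifolds and the Hopf map}

The first lemma is known; see~\cite[Section~4]{DDV}. We include a direct proof.

\begin{lemma}\label{lem:real}
An isoparametric submanifold $M$ of $\C H^n$ has totally real normal spaces.
\end{lemma}

\begin{proof}
Totally geodesic submanifolds of $\C H^n$ are complex or totally real. By connectedness, it suffices to exclude that $M$ is complex. Suppose it is, and let $S$ be the shape operator of a parallel unit normal field $\xi$. The shape operator of $J\xi$ is $JS=-SJ$. The Ricci equation for $\xi$ and $J\xi$ reads $2\la JX,Y\ra=2\la JS^2X,Y\ra$, so $S^2=\id$.

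As $M$ is complex, $S$ is a Codazzi tensor, and hence parallel. Since $J$ exchanges its two eigendistributions, the plane spanned by an eigenvector $X$ and by $JX$ has zero curvature in $M$. But by the Gauss equation this curvature is at most $-4$.
\end{proof}

For a submanifold $M\subset\C H^n$ put $\tilde M=\pi^{-1}(M)\subset V$. It is Lorentzian, and $u=Jz$ is a unit timelike tangent field. Its normal space in $V$ is the sum of $\R z$ and the horizontal lift of the normal space of $M$. Since $D_Xu=JX$, every normal vector $\xi$ satisfies
\begin{equation}\label{eq:Au}
A_\xi u=-(J\xi)^\top,
\end{equation}
where $(\cdot)^\top$ is the tangential part. For $\xi\perp z$, the corresponding shape operator of $M$ is the compression of $A_\xi$ to $u^\perp$. As $\la A_\xi u,u\ra=0$, the two operators have the same trace.

\begin{proposition}\label{prop:lift}
A submanifold $M$ of $\C H^n$ is isoparametric if and only if $\tilde M$ is isoparametric in $V$ and has totally real normal spaces.
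\end{proposition}

\begin{proof}
By Lemma~\ref{lem:real}, we may assume that the normal spaces of $M$ and $\tilde M$ are totally real. Then sections exist. If $\xi$ is the horizontal lift of a normal field of $M$, then $D_u\xi=J\xi$ is tangent. For horizontal $X$, the normal part of $D_X\xi$ is the lift of the normal derivative on $M$. Thus one normal bundle is flat if and only if the other is. In that case $\N$ is spanned by $z$ and the lifts of the parallel normal fields of $M$.

Let $\xi$ be such a lift, of unit length. The parallel submanifold at distance $r$ lifts to the image of $\cosh r\,z+\sinh r\,\xi$. This map has differential $\Psi_r=\cosh r\,\id-\sinh r\,A_\xi$, and the radial shape operator is $-\Psi_r'\Psi_r^{-1}$. Its trace is $-\frac{d}{dr}\log\det\Psi_r$. This is independent of the point for all small $r$ if and only if $A_\xi$ has constant characteristic polynomial.
\end{proof}

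\section{The examples}\label{sec:examples}

We now show that the submanifolds in Theorem~A are isoparametric, and we record properties that distinguish the four families.

Let $V'=\R p'\oplus\C^{n-1}\oplus\R p$. The points $x$ in~\eqref{eq:coord} form the hyperboloid model of $\R H^{2n-1}$ in $V'$, with half-space coordinates $(y,v)$, and $\la x,p\ra=-1/y$. It is well known that the isometries of $\C H^n$ fixing the point at infinity $\C p$ act on $(y,v)$ by
\begin{equation}\label{eq:sim}
(y,v)\mapsto(\lambda y,\lambda gv+v_0),
\end{equation}
with $\lambda>0$, $v_0\in\C^{n-1}$ and $g$ unitary or antiunitary. All these maps occur, and the isometries inducing the identity act transitively on each $t$-line.

\begin{lemma}\label{lem:hat}
Let $M'$ be a submanifold of $\R H^{2n-1}$, and let $\tilde M=\{e^{\theta J}(x+tJp):x\in M',\ t,\theta\in\R\}$. The map
\[
\xi\mapsto\hat\xi=e^{\theta J}\bigl(\xi+y\la\xi,Jx-tp\ra Jp\bigr)
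\]
is an isometry from the normal space $\nu_xM'$ in $V'$ onto the normal space of $\tilde M$ in $V$. The latter is totally real if and only if $\nu_xM'\cap p^\perp$ is.

If this holds at all points, then $\hat\xi$ is parallel if and only if $\xi$ is. Moreover, $e^{\theta J}Jp$ is an eigenvector of $A_{\hat\xi}$ with eigenvalue $\kappa(\xi)=y\la\xi,p\ra$, and the eigenvalues of $A_{\hat\xi}$ are those of $A_\xi$ together with two copies of $\kappa(\xi)$.
\end{lemma}

\begin{proof}
We may take $\theta=0$. The tangent space of $\tilde M$ is spanned by $T_xM'$, $Jp$ and $u=Jx-tp$. The vector $Jp$ is null and orthogonal to $V'$, and $\la Jp,u\ra=-1/y$. This gives the first claim. The second follows because $J\hat x=u$ is tangent, while $\la J\hat\xi,\hat\eta\ra=\la J\xi,\eta\ra$ for $\xi,\eta\perp p$.

For a normal field $\xi$ on $M'$ and $X\in T_xM'$ we have
\[
D_X\hat\xi\equiv D_X\xi \pmod{\R Jp},\qquad D_{Jp}\hat\xi=-\kappa(\xi)Jp,\qquad D_u\hat\xi=J\hat\xi.
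\]
So the normal connections correspond when $J\hat\xi$ is tangent. The operator $A_{\hat\xi}$ preserves the line $\R Jp$ and its orthogonal space $T_xM'\oplus\R Jp$, and induces $A_\xi$ on their quotient. By self-adjointness, the remaining eigenvalue is again $\kappa(\xi)$.
\end{proof}

\emph{Families {\rm (i)} and {\rm (ii)}.} Put $N=\C H^m$ in case~(i), and let $\rho=\sqrt{1+|w|^2}$, which is constant for $w\in L$. By Lemma~\ref{lem:adm}, $L$ is invariant under $e^{\theta J}$, so $\tilde M=\rho\tilde N\times L$. Both factors are isoparametric with totally real normal spaces. For a tube this follows from Proposition~\ref{prop:lift}, since it is a homogeneous hypersurface. Hence $M$ is isoparametric.

In case~(i) the shape operators are diagonalizable over $\R$, and the first factor contributes a timelike curvature normal. In case~(ii), let $\xi$ be a unit normal of the tube, of radius $r$. Then $J\xi$ is a principal direction with principal curvature $\pm2\tanh2r$~\cite{Be}. By~\eqref{eq:Au}, the restriction of $A_\xi$ to the span of $u$ and $J\xi$ has this trace and determinant~$1$. So there are nonreal curvature normals.

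\emph{Family {\rm (iii)}.} Let $L_1$ be any submanifold of $\C^{n-1}$, and $M'=\{y=1,\ v\in L_1\}$. The normal space of $M'$ is spanned by $x$, $p$ and the vectors $\eta+\la\eta,v\ra p$ with $\eta$ normal to $L_1$. The first two fields are parallel, and the last is parallel exactly when $\eta$ is. Their shape operators are $-\id$, $0$ and $A_\eta$, and $\kappa$ takes the values $-1$, $0$, $0$ on them. By Lemma~\ref{lem:hat} and Proposition~\ref{prop:lift},
\begin{equation}\label{eq:horo}
\begin{gathered}
\{y=1,\ v\in L_1\}\subset\C H^n\text{ is isoparametric if and only if}\\
L_1\text{ is isoparametric and has totally real normal spaces.}
\end{gathered}
\end{equation}
This applies to $L_1=\w+L$. Here $\hat p=e^{\theta J}p$ is a null curvature normal.

\emph{Family {\rm (iv)}.} The $\w^\perp$-component of $x$ is that of $v/y$. So $M'=\{v/y\in\w+L\}$ is the product of $L$ and a hyperboloid in $\R p'\oplus\w\oplus\R p$. Its normal space is the sum of $\R x$ and the normal space of $L$, and $\kappa$ vanishes on the latter. Thus $M$ is isoparametric by Lemma~\ref{lem:hat} and Proposition~\ref{prop:lift}. If $\w$ were complex, this construction would give a member of family~(i).

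The hyperboloid gives a timelike curvature normal $\n_0$ of $\tilde M$, of multiplicity $\dim\w+3$, which is orthogonal to the others. Its values span $\C p'\oplus\C\w\oplus\C p$. If the shape operators were diagonalizable, Lemma~\ref{lem:split} would confine these values to a subspace of real dimension $\dim\w+4$. As $\w$ is not complex, the shape operators are not all diagonalizable.

\section{Proof of Theorem A}\label{sec:A}

Let $M$ be isoparametric. The examples are closed, connected, real analytic submanifolds, so two of them that share an open subset coincide. It therefore suffices to argue locally, and we shrink $M$ without further mention. By Proposition~\ref{prop:lift}, $\tilde M$ is isoparametric in $V$. Its parallel normal fields are equivariant under $e^{\theta J}$, and $A_\xi u=-J\xi$ for all $\xi\in\N$.

\subsection{The curvature normals}

The following formula holds for every isoparametric submanifold of a semi-Euclidean space.

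\begin{proposition}\label{prop:cartan}
Fix a curvature normal $\n_i$ and a nonzero $\delta\in\N^\C$. Then
\[
\sum m_j\frac{\la\n_i,\n_j\ra}{\tau_j}=0,
\]
where the sum runs over the curvature normals of the form $\n_j=\n_i+\tau_j\delta$ with $\tau_j\in\C\setminus\{0\}$.
\end{proposition}

\begin{proof}
Choose $\xi\in\N$ such that the numbers $\lambda_j=\la\n_j,\xi\ra$ are distinct. Put $A=A_\xi$, $Q=(A-s)^{-1}$ and $Q'=\partial_sQ=Q^2$. In index notation, the expression
\[
\Gamma(B_1,B_2,B_3)=B_1^{ad}B_2^{be}B_3^{cf}\,\nabla_aA_{bc}\,\nabla_dA_{ef}
\]
is symmetric in the self-adjoint operators $B_1,B_2,B_3$, by the Codazzi equation. Since $\det(A-s)$ is constant on the submanifold, two covariant differentiations give
\[
Q^{ab}\nabla_c\nabla_dA_{ab}=\tr(Q\,\nabla_cA\,Q\,\nabla_dA).
\]
Contracting this identity with $Q'^{cd}$ gives $\Gamma(Q',Q,Q)$ on the right. Contracting its $s$-derivative with $Q^{cd}$ gives $2\Gamma(Q',Q,Q)$. Subtracting,
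\begin{equation}\label{eq:exact}
Q'^{ab}Q^{cd}(\nabla_c\nabla_dA_{ab}-\nabla_a\nabla_bA_{cd})=\Gamma(Q',Q,Q)=\tfrac13\,\partial_s\Gamma(Q,Q,Q).
\end{equation}

By the Codazzi equation, the difference in parentheses is
\[
\nabla_c\nabla_aA_{bd}-\nabla_a\nabla_cA_{bd}=\la[R(\partial_c,\partial_a),A]\partial_b,\partial_d\ra.
\]
Let $B_\mu$ be the shape operators of an orthonormal basis of $\N$, with signs $\varepsilon_\mu$. The Gauss equation is $R(X,Y)Z=\sum_\mu\varepsilon_\mu(\la B_\mu Y,Z\ra B_\mu X-\la B_\mu X,Z\ra B_\mu Y)$. All the operators involved commute, so the terms with a single trace cancel and the left side of~\eqref{eq:exact} is
\[
\sum_\mu\varepsilon_\mu\bigl(\tr(Q'AB_\mu)\tr(QB_\mu)-\tr(Q'B_\mu)\tr(QAB_\mu)\bigr)
=\sum_{j,l}\frac{m_jm_l\la\n_j,\n_l\ra(\lambda_j-\lambda_l)}{(\lambda_j-s)^2(\lambda_l-s)}.
\]
Here the traces are computed by simultaneous triangularization.

At a fixed point, the right side of~\eqref{eq:exact} is the derivative of a rational function of $s$, so its residues vanish. The residue of the left side at $s=\lambda_i$ is $2m_i\sum_{j\neq i}m_j\la\n_i,\n_j\ra/(\lambda_i-\lambda_j)$. Hence
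\[
\sum_{j\neq i}m_j\frac{\la\n_i,\n_j\ra}{\la\n_i-\n_j,\xi\ra}=0
\]
as a rational function of $\xi$. The reciprocals of pairwise nonproportional linear forms are linearly independent, and the result follows.
\end{proof}

We return to $\tilde M$. The space $\N$ is Lorentzian, and all the $\n_j$ lie in the affine hyperplane $\la\,\cdot\,,z\ra=-1$. In particular no two of them are proportional.

\begin{lemma}\label{lem:plane}
Let $\Pi\subset\N$ be a Lorentzian plane such that $\Pi^\C$ contains at least two curvature normals. Then $\Pi$ has an orthonormal basis $e_0,e_1$, with $e_0$ timelike, such that each $\n_j\in\Pi^\C$ is proportional to $\cos\varphi_j\,e_0+\ii\sin\varphi_j\,e_1$ for some real $\varphi_j$. For each such normal $\n_i$,
\[
\sum_{\n_j\in\Pi^\C,\ j\neq i}m_j\cot(\varphi_i-\varphi_j)=0.
\]
In particular, the real curvature normals in $\Pi$ are multiples of $e_0$ or $e_1$.
\end{lemma}

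\begin{proof}
Take a null basis $\epsilon_\pm$ of $\Pi$ with $\la\epsilon_+,\epsilon_-\ra=-1$, and write $\n_j=\alpha_j\epsilon_++\beta_j\epsilon_-$. These normals lie on one affine line, so Proposition~\ref{prop:cartan} gives
\[
\sum_{j\neq i}m_j\frac{\alpha_i\beta_j+\alpha_j\beta_i}{\alpha_i\beta_j-\alpha_j\beta_i}=0.
\]
If $\alpha_i\beta_i=0$, the fractions would all equal $1$ or all equal $-1$, which is impossible. So $q_j=\alpha_j/\beta_j\in\C\setminus\{0\}$, and $\sum_{j\neq i}m_j(q_i+q_j)/(q_i-q_j)=0$.

The real part of $(q_i+q_j)/(q_i-q_j)$ is $(|q_i|^2-|q_j|^2)/|q_i-q_j|^2$. Taking $|q_i|$ maximal shows that all the $|q_j|$ are equal. After rescaling the null basis, $q_j=e^{2\ii\varphi_j}$. Now put $e_0=(\epsilon_++\epsilon_-)/\sqrt2$ and $e_1=(\epsilon_+-\epsilon_-)/\sqrt2$.
\end{proof}

The Hermitian form $\la X,\bar Y\ra$ on the complexified tangent space has index one, and $E_j$ is isotropic for it whenever $\n_j$ is not real. So there are two possibilities.
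\begin{enumerate}
\item[(R)] All curvature normals are real. Exactly one of the $E_j$, say $E_0$, is not spacelike.
\item[(C)] There is exactly one pair $\n_+$, $\n_-=\bar\n_+$ of nonreal curvature normals. They have multiplicity one, and all the other $E_j$ are spacelike.
\end{enumerate}
On a spacelike $E_j$ the shape operators are scalar. In case (R), the operators $A_\xi-\la\n_0,\xi\ra\id$ on $E_0$ are commuting, self-adjoint and nilpotent. Their common kernel is not spacelike, since otherwise its orthogonal complement would be a nonzero invariant subspace and would meet it nontrivially.

In both cases, then, there is a common eigenvector $\ell$ with $\la\ell,\bar\ell\ra\leq0$. It is real and belongs to $\n=\n_0$ in case~(R), and it belongs to $\n=\n_+$ in case~(C). Since $u^\perp$ is spacelike, we can normalize $\la\ell,u\ra=1$. For $\xi\in\N$ we get $\la J\ell,\xi\ra=\la\ell,A_\xi u\ra=\la\n,\xi\ra$. Thus $J\ell=\n+b$ with $b$ tangent. Moreover $\la b,u\ra=\la\ell,z\ra=0$, so
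\begin{equation}\label{eq:causal}
\la\n,\bar\n\ra=\la\ell,\bar\ell\ra-\la b,\bar b\ra\leq0.
\end{equation}

\begin{lemma}\label{lem:orth}
In case {\rm (R)}, $\n_0$ is timelike or null, and is orthogonal to all the other curvature normals. In case {\rm (C)}, the real and imaginary parts of $\n_+$ span a Lorentzian plane $\Pi$, and every real curvature normal lies in $\Pi$ or in $\Pi^\perp$.
\end{lemma}

\begin{proof}
In case (R), $\n_0$ is timelike or null by~\eqref{eq:causal}. The plane spanned by $\n_0$ and another $\n_j$ is therefore degenerate or Lorentzian. If it is degenerate, $\n_0$ spans its radical. If it is Lorentzian, Lemma~\ref{lem:plane} applies. Either way $\la\n_0,\n_j\ra=0$.

In case (C), the imaginary part of $\n_+$ is nonzero and orthogonal to $z$, hence spacelike. By~\eqref{eq:causal} the real part is timelike. Let $\n_j\notin\Pi$ be real. The complex affine line through $\n_+$ and $\n_j$ contains neither $\n_-$ nor a second real point. Indeed, it would otherwise be invariant under conjugation, and so lie in $\Pi^\C$. Proposition~\ref{prop:cartan} now gives $\la\n_+,\n_j\ra=0$.
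\end{proof}

\subsection{Focal submanifolds}

Let $e\in\N$ be a unit timelike field, viewed as an equivariant map $e\colon\tilde M\to H$. Let $K$ be the sum of the $E_j$ with $\la\n_j,e\ra=0$. These spaces are spacelike, because~\eqref{eq:causal} prevents $\n_0$ and $\n_\pm$ from being orthogonal to $e$. So $de=-A_e$ has kernel $K$ and image $K^\perp\subset T\tilde M$. Locally, the image of $e$ is thus the lift $\tilde F$ of a submanifold $F\subset\C H^n$, and its tangent space at $e(z)$ is $K^\perp(z)$.

For $\xi\in\N$ with $\xi\perp e$, the vector $\xi(z)$ is normal to $\tilde F$ in $H$. Since $d\xi=-A_\xi$, its shape operator is
\begin{equation}\label{eq:focal}
A^F_{\xi(z)}=-A_\xi A_e^{-1}\quad\text{on }K^\perp(z).
\end{equation}
As $z$ ranges over a fiber of $e$, \emph{the vectors $\xi(z)$ cover an open subset of the normal space of $\tilde F$ in $H$.} To see this, let $\zeta$ be the component of the position field orthogonal to $e$. Then $A_\zeta=-\id$ on $K$. So the differential of $(z,\xi)\mapsto\xi(z)$ at $(z,\zeta)$ is $(X,\eta)\mapsto X+\eta(z)$, which is onto. Consequently, polynomial identities satisfied by the operators~\eqref{eq:focal} hold for all normal vectors of $\tilde F$ in $H$.

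We also need an elementary fact. Let $B$ be a nilpotent self-adjoint operator on a Lorentzian space, and let $u$ be timelike. As above, $\ker B$ is not spacelike. If it contains a timelike vector, then $B=0$. Otherwise it contains a null vector $\ell$, which we normalize by $\la\ell,u\ra=1$. Then $B$ induces zero on the Euclidean space $\ell^\perp/\R\ell$, so
\begin{equation}\label{eq:nil}
BX=\la X,Bu\ra\ell\qquad\text{for all }X\perp\ell.
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $F$ be a submanifold of $\C H^n$ such that all shape operators of $\tilde F$ in $H$ are nilpotent. Then either they all vanish, or $\tilde F$ has a nowhere zero null tangent field $\ell$ that is annihilated by all of them and takes values in a fixed complex line of $V$.
\end{proposition}

\begin{proof}
In this proof, normal vectors and shape operators are those of $\tilde F$ in $H$. Put $a_\xi=A_\xi u=-(J\xi)^\top$, which is orthogonal to $u$. By~\eqref{eq:nil}, $A_\xi=0$ if $a_\xi=0$, and otherwise
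\begin{equation}\label{eq:form}
A_\xi X=\la X,\ell_\xi\ra a_\xi+\la X,a_\xi\ra\ell_\xi,
\end{equation}
where $\ell_\xi$ is null, $\la\ell_\xi,u\ra=1$ and $\la\ell_\xi,a_\xi\ra=0$. Note that $\ell_\xi=A_\xi a_\xi/|a_\xi|^2$.

We claim that $\ell_\xi$ does not depend on $\xi$. If $a_\eta=ca_\xi\neq0$, then $A_{\eta-c\xi}=0$, so $\ell_\eta=\ell_\xi$. Suppose that $a_\xi$ and $a_\eta$ are independent, and regard vectors as linear forms. Comparing the quadratic forms of $A_\xi+sA_\eta$ and $A_{\xi+s\eta}$ gives
\[
\ell_\xi a_\xi+s\,\ell_\eta a_\eta=\ell_{\xi+s\eta}(a_\xi+sa_\eta).
\]
So $a_\xi+sa_\eta$ divides $(\ell_\eta-\ell_\xi)a_\eta$, and hence $\ell_\eta-\ell_\xi$, for every $s\neq0$. This forces $\ell_\eta=\ell_\xi$.

Thus, on the open set $\Omega$ where some $a_\xi$ is nonzero, \eqref{eq:form} holds for all $\xi$ with a single smooth field $\ell$. We have $\la J\ell,\xi\ra=\la\ell,a_\xi\ra=0$ and $\la J\ell,z\ra=-1$. Hence $J\ell=z+b$ with $b$ tangent and $b\perp\ell$.

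Fix a point of $\Omega$ and a normal field $\xi$ whose normal derivative vanishes there. Write $J\xi=-a+\xi'$ with $a=a_\xi$ and $\xi'$ normal, and put $a'=a_{\xi'}$. Then $(Ja)^\top=-a'$, and so $\la b,a\ra=\la\ell,a'\ra=0$. The tangential part of $D_XJ\xi=-JA_\xi X$ yields
\begin{equation}\label{eq:da}
\nabla_Xa=(JA_\xi X)^\top-A_{\xi'}X=\la X,a\ra b-2\la X,\ell\ra a'-\la X,a'\ra\ell.
\end{equation}
Therefore $X|a_\xi|^2=-4\la X,\ell\ra\la a_{\xi'},a_\xi\ra$. The map $\xi\mapsto\xi'$ is skew-adjoint, so the sum of $|a_\xi|^2$ over an orthonormal normal frame is locally constant on $\Omega$. This sum is continuous on $\tilde F$ and is positive exactly on $\Omega$. Hence $\Omega$ is empty or equals $\tilde F$.

Assume $\Omega=\tilde F$, and choose $\xi$ as above with $a\neq0$. Define
\[
BX=\nabla_X\ell-\la X,\ell\ra b-\la X,b\ra\ell.
\]
By~\eqref{eq:da}, $\la BX,a\ra=-\la\ell,\nabla_Xa\ra=0$. Differentiating~\eqref{eq:form} and using~\eqref{eq:da}, we find that $\la(\nabla_XA_\xi)Y,Z\ra$ is the sum of
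\[
\beta(X,Y,Z)=\la BX,Y\ra\la a,Z\ra+\la BX,Z\ra\la a,Y\ra,
\]
the six permutations of $\ell\otimes b\otimes a$, and $-2(\ell\otimes\ell\otimes a'+\ell\otimes a'\otimes\ell+a'\otimes\ell\otimes\ell)$. By the Codazzi equation, $\beta$ is totally symmetric.

Since $\beta(X,Y,a)=|a|^2\la BX,Y\ra$, the operator $B$ is self-adjoint, and so $Ba=0$. Then $\beta(X,Y,a)=\beta(a,X,Y)=0$, that is, $B=0$. Finally, every $A_\eta$ annihilates $\ell$, so
\[
D_X\ell=\nabla_X\ell+\la X,\ell\ra z=\la X,\ell\ra J\ell+\la X,b\ra\ell.
\]
Hence the complex line spanned by $\ell$ is constant.
\end{proof}

\subsection{The classification}

By Lemma~\ref{lem:orth} there are three cases.

\emph{Case 1: {\rm (R)} holds and $\n_0$ is null.} By~\eqref{eq:causal}, $\ell$ is null and $b=0$, so $\ell=-J\n_0$. The operator $A_{\n_0}$ is nilpotent by Lemma~\ref{lem:orth}, annihilates $\ell$, and sends $u$ to $\ell$. By~\eqref{eq:nil},
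\[
D_X\n_0=-A_{\n_0}X=-\la X,\ell\ra\ell=\la X,\ell\ra J\n_0.
\]
So $\n_0$ takes values in the circle of unit complex multiples of a fixed null vector, which we may take to be $p$.

The relations $\la z,\n_0\ra=-1$ and $\la z,J\n_0\ra=0$ give $y=1$ and $\n_0=e^{\theta J}p$. Thus $-\ell=e^{\theta J}Jp=\partial_t$ is tangent to $\tilde M$, and $M$ is locally of the form $\{y=1,\ v\in L_1\}$. By~\eqref{eq:horo} and Terng's results, $L_1$ is an open part of $v_0+\w+L$, where $(\w,L)$ is admissible and the affine span of $L$ contains the origin. A translation~\eqref{eq:sim} removes $v_0$, and we obtain~(iii).\smallskip

\emph{Case 2: {\rm (R)} holds and $\n_0$ is timelike.} Let $e$ be a unit multiple of $\n_0$, and put $\N_0=\R e$ and $\N_1=e^\perp$. By Lemma~\ref{lem:orth}, all other curvature normals lie in $\N_1$, so $K^\perp=E_0$. The operators~\eqref{eq:focal} are nilpotent. Hence so are all shape operators of $\tilde F$ in $H$, and Proposition~\ref{prop:rigid} applies.

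Suppose first that they vanish. Then $A_\xi|_{E_0}=0$ for $\xi\in\N_1$. As $\N=\R z+\N_1$, all shape operators of $\tilde M$ are diagonalizable, and Lemma~\ref{lem:split} applies. The subspaces $W_a$ are complex by equivariance. Since $W_0$ contains a timelike vector, $W_0\cong\C^{1,m}$ and $W_1\cong\C^{n-m}$. The factor $N_0$ is a hypersurface of $W_0$, so it is open in a quadric. The factor $N_1$ extends to an $L$ with $(0,L)$ admissible. This is~(i).

Otherwise, let $\ell$ be the field given by Proposition~\ref{prop:rigid}. We may assume that it takes values in $\C p$. The vector $\ell(e(z))\in E_0(z)$ is tangent to $\tilde M$ at $z$, and by~\eqref{eq:focal} it is annihilated by $A_\xi$ for all $\xi\in\N_1$. Being orthogonal to $z$, it is a multiple of $e^{\theta J}Jp=\partial_t$. So $\tilde M$ is locally of the form considered in Lemma~\ref{lem:hat}.

By that lemma, $M'$ is isoparametric in $V'$, its curvature normals are among the $\n_j$, and $p$ is orthogonal to every field in $\N_1$; here we identify $\xi$ with $\hat\xi$. As $M'$ is Riemannian, Lemma~\ref{lem:split} gives $V'=W_0\oplus W_1$ and a local product $M'=N_0\times N_1$, with $W_0$ Lorentzian and $N_0$ open in a hyperboloid. The position field of $N_1$ belongs to $\N_1$. Differentiating, we see that $p$ is orthogonal to the tangent spaces of $N_1$ as well as to its normal spaces. Hence $p\in W_0$.

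It follows that $W_0$ contains a null vector $p'+v_0+\frac12|v_0|^2p$. After a translation~\eqref{eq:sim} we may assume $p'\in W_0$. Then $W_1=\w^\perp$ for a real subspace $\w$ of $\C^{n-1}$. The normal spaces of $N_1$ are the spaces $\nu_xM'\cap p^\perp$, which are totally real by Lemma~\ref{lem:hat}. So $N_1$ extends to an $L$ with $(\w,L)$ admissible, and $M$ is open in $\{v/y\in\w+L\}$. This is~(iv), or~(i) if $\w$ is complex.\smallskip

\emph{Case 3: {\rm (C)} holds.} The shape operators are diagonalizable over $\C$. By Lemma~\ref{lem:orth}, we can apply Lemma~\ref{lem:split} with $\N_0=\Pi$. As before, $W_0\cong\C^{1,m}$, and $N_1$ extends to an $L$ with $(0,L)$ admissible. Up to scale, $N_0$ is locally the lift of an isoparametric hypersurface of $\C H^m$ with nonreal curvature normals. We must show that this hypersurface is open in a tube around $\R H^m$. So we may assume that $n=m$ and $\N=\Pi$.

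Take $e_0,e_1$ as in Lemma~\ref{lem:plane}, with signs chosen so that $z=\cosh r\,e_0+\sinh r\,e_1$ for a constant $r\geq0$. Let $m_0,m_1\geq0$ be the multiplicities of the curvature normals proportional to $e_0$ and $e_1$, taken to be zero if there is no such normal. Let $\pm\varphi$ be the angles of $\n_\pm$. The formula in Lemma~\ref{lem:plane} for $\n_+$ reads $m_0\cot\varphi-m_1\tan\varphi+\cot2\varphi=0$, that is,
\begin{equation}\label{eq:tan}
\tan^2\varphi=\frac{2m_0+1}{2m_1+1}.
\end{equation}

Let $F$ be the submanifold associated with $e=e_0$. It has dimension $m_0+1$ and codimension $m_1+1$. The nonzero eigenvalues of the operators~\eqref{eq:focal} are $\pm\ii|\xi|\tan\varphi$, each of them simple. So $\tr(A_\xi^F)^2=-2|\xi|^2\tan^2\varphi$ for all vectors $\xi$ normal to $\tilde F$ in $H$. If $S_\xi$ denotes the shape operator of $F$, then by~\eqref{eq:Au} this says
\begin{equation}\label{eq:trace}
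\tr S_\xi^2-2|(J\xi)^\top|^2=-2|\xi|^2\tan^2\varphi.
\end{equation}
In particular $\xi\mapsto(J\xi)^\top$ is injective, so $m_1\leq m_0$. By~\eqref{eq:tan}, $\tan^2\varphi\geq1$. Now~\eqref{eq:trace} forces $S_\xi=0$, $J\xi$ tangent, and $\tan^2\varphi=1$, whence $m_0=m_1$.

Thus $F$ is totally geodesic and Lagrangian, so it is open in an $\R H^m$. Since $z=\cosh r\,e_0+\sinh r\,e_1$, the hypersurface is open in the tube of radius $r$ around it. This gives~(ii) and completes the proof of Theorem~A.\qed

\section{Proof of Theorem B}\label{sec:B}

\begin{proof}[Proof of {\rm (a)}]
An isometry of $\C H^n$ is induced by a unitary or antiunitary map $G$ of $V$. Suppose it takes one example to another. Then it preserves curvature normals and diagonalizability. By Section~\ref{sec:examples} and Lemma~\ref{lem:orth}, the two examples belong to the same family.

In family~(i), the subspace $\C^{1,m}$ is spanned by the values of the timelike curvature normal. In family~(ii), it is spanned by the values of the real and imaginary parts of $\n_+$. So $G$ respects the two factors, and gives the required congruences. The radius of a tube is determined by its principal curvature $\pm2\tanh 2r$.

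In family~(iii), the null curvature normal spans $\C p$. In family~(iv), $e^{\theta J}Jp$ spans the only nonspacelike line of common eigenvectors. Indeed, two such lines would not be orthogonal, so they would have the same eigenvalues. There would then be a timelike common eigenvector, and the shape operators would be diagonalizable. In both families, therefore, $G$ preserves $\C p$ and acts as in~\eqref{eq:sim}.

Let $(\w_1,L_1)$ and $(\w_2,L_2)$ be the two pairs. In family~(iii) we get $\lambda=1$ and $g(\w_1+L_1)+v_0=\w_2+L_2$. In family~(iv) we get $g(\w_1+L_1)+v_0/(\lambda y)=\w_2+L_2$ for all $y>0$. As the $L_i$ are compact, $g\w_1=\w_2$.

Moreover $v_0\in\w_2$. In family~(iv) this follows by letting $y\to0$. In family~(iii) it holds because the origin is the only point of the affine span of $L_i$ that is equidistant from all points of $L_i$. Hence $gL_1=L_2$.

Conversely, a unitary or antiunitary equivalence of pairs extends to $V$, by the identity or by complex conjugation on the complementary subspace. The extension gives the required congruence, after composing with an isometry of $\C H^m$ that matches the tubes in family~(ii).
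\end{proof}

\begin{proof}[Proof of {\rm (b)}]
Suppose $M$ is homogeneous. Then it is an orbit of a connected group of isometries, and these are induced by unitary maps. By the proof of~(a), each of them determines a unitary map preserving $\w$ and $L$. The natural surjection $\tilde M\to L$ is equivariant: it is the second projection in families (i) and~(ii), and the $\w^\perp$-component of $v/y$ in families (iii) and~(iv). So these unitary maps act transitively on $L$.

Conversely, suppose that the unitary maps preserving $\w$ and $L$ act transitively on $L$. Take the identity component of this group, and restrict it to $\w^\perp$. Its elements preserve each curvature normal, as well as the space $C$ of constant normal vectors. Redefine them to be the identity on $C$. This does not change their action on $L$, and they still commute with $\Phi$ because $\Phi C=0$. So they still extend to unitary maps, and now they preserve all parallel normal fields of $L$.

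To these maps we add $U(1,m)$ in family~(i), and $SO^0(1,m)$ in family~(ii). In families (iii) and~(iv) we add the isometries~\eqref{eq:sim} with $g=\id$ and $v_0\in\w$, requiring $\lambda=1$ in family~(iii). By the description of the normal bundles in Section~\ref{sec:examples}, the resulting group is transitive on $M$ and preserves its parallel normal fields. So the identity component $\mathcal G$ of the closed group of all isometries preserving $M$ and these fields is transitive on $M$.

Let $\Sigma$ be the complete section through $q\in M$. It meets every $\mathcal G$-orbit, since a shortest geodesic from a point to $M$ is normal to $M$. Let $X$ be a Killing field induced by $\mathcal G$. For each parallel normal field $\xi$, equivariance shows that $\bar\nabla_\xi X=\bar\nabla_X\xi$ is tangent to $M$, where $\bar\nabla$ is the connection of $\C H^n$. Hence the part of $X$ tangent to $\Sigma$ is a Killing field of $\Sigma$ that vanishes at $q$ together with its derivative. It is therefore zero, and the action is polar. The slice representation at $q$ is trivial, so $M$ is a principal orbit.
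\end{proof}

\begin{proof}[Proof of Corollary C]
Let $k=n$. Counting dimensions in Theorem~A shows that $\w+L$ is Lagrangian in the corresponding space $\C^d$. It is then flat, because $J$ takes parallel normal fields to parallel tangent fields. By the Gauss equation, the curvature normals of $L$ are mutually orthogonal and have multiplicity one. By Lemma~\ref{lem:split}, $L$ is the product of a point and some circles in orthogonal planes. The torus that rotates these planes is transitive on $L$. It contains $e^{s\Phi}$ by Lemma~\ref{lem:adm}, so it commutes with $\Phi$. Thus Theorem~B(b) applies.

If $n=2$ and $k=1$, then $L$ is a point or a round sphere in a complex subspace, and Theorem~B(b) applies again.

Now let $n\geq3$ and $0\leq j\leq n-3$. Take $\w^\perp=\C\oplus\R\oplus\R^j\subset\C\oplus\C\oplus\C^j\subset\C^{n-1}$, and let $L$ be the unit sphere of $\C\oplus\R$. This pair is admissible by Lemma~\ref{lem:adm}. The function $|\Phi w|$ is not constant on $L$, so the associated submanifolds are inhomogeneous. By analyticity, no open part of them is open in an orbit. Their codimensions are $j+1$ in family~(iv) and $j+2$ in family~(iii), and these cover all $k$ with $1\leq k<n$.
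\end{proof}

\begin{remark}\label{rem:terng}
Isoparametric hypersurfaces of $\C H^n$ with constant principal curvatures are open parts of homogeneous ones~\cite{DDS}. This fails in codimension two. In family~(iv), take $\w^\perp=\R^{16}\subset\C^{16}$, and let $L$ be an inhomogeneous isoparametric hypersurface of $S^{15}$~\cite{FKM}. Then $M\subset\C H^{17}$ is inhomogeneous by Theorem~B.

The focal submanifold of Case~2 is $F=\{v\in\w\}$. By Lemma~\ref{lem:hat}, $\tilde F$ has totally real normal spaces in $V$. Since $z$ is normal to $\tilde F$ at $e(z)$, we get $u=Jz\in E_0$. For $\xi\in\N$, the operator $A_\xi-\la\n_0,\xi\ra\id$ has cube zero on $E_0$, by~\eqref{eq:nil}. Also, $\la A_\xi^ju,u\ra$ is constant for $j=0,1,2$, by~\eqref{eq:Au}. Hence $\la(A_\xi-s)^{-1}u,u\ra$ is constant. By Cramer's rule, the compression of $A_\xi$ to $u^\perp$ has constant characteristic polynomial. So $M$ is also Terng-isoparametric.
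\end{remark}

\end{document}
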